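\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\aT}{\mathcal{T}}
\newcommand{\La}{\Lambda^{\alpha}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof of fast flocking]{A short proof of fast flocking for\\ Eulerian dynamics with a commutator forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
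We give short proofs of the two flocking theorems of Shvydkoy and Tadmor for the one-dimensional Euler alignment system, including global existence. For the singular kernels $|x|^{-(1+\alpha)}$, $1\le\alpha<2$, an elementary two-point maximum principle bounds the density and the momentum in every $C^\beta$, $\beta<1$. A single energy estimate then gives both global regularity and exponential alignment in $H^3$. The argument needs no regularity theory for nonlocal parabolic equations and no pointwise estimates of derivatives. The only result about the system that we quote is local existence. For bounded positive kernels, the theorem follows from a linear ordinary differential equation for the derivative of the flow map.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of main results}

\subsection{Alignment hydrodynamics}
A large crowd of Cucker--Smale agents on $\Omega=\T=\R/2\pi\Z$ or $\Omega=\R$ is described by a density $\rho\ge0$ and a velocity $u$ which solve
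\begin{equation}\label{e:main}
\left\{
\begin{aligned}
\rho_t+(\rho u)_x&=0,\\
u_t+uu_x&=\aT(\rho,u),
\end{aligned}\right.
\qquad
\aT(\rho,u)(x):=\int_\Omega\phi(x-y)\big(u(y)-u(x)\big)\rho(y)\dd y .
\end{equation}
The kernel $\phi$ is even, and we assume throughout that $\iota:=\inf_\Omega\phi>0$. We consider bounded kernels on either domain, and the singular kernels
\[
\phi_\alpha(x)=\sum_{k\in\Z}\frac1{|x+2\pi k|^{1+\alpha}},\qquad 1\le\alpha<2,
\]
on the torus. Functions on $\T$ are identified with periodic functions on $\R$. In the singular case the integral in \eqref{e:main} is a principal value, and the forcing is the commutator
\[
\aT(\rho,u)=u\La\rho-\La(\rho u),\qquad
\La f(x):=\mathrm{p.v.}\int_\R\frac{f(x)-f(x+z)}{|z|^{1+\alpha}}\dd z .
\]
The operator $\La$ has Fourier symbol $c_\alpha|k|^\alpha$, with $c_\alpha>0$.

The mass $\cM=\int_\Omega\rho\dd x>0$ is conserved. Since $\phi$ is even, so is the momentum $\cP=\int_\Omega\rho u\dd x$. \emph{Flocking} means that $u$ tends to $\bar u=\cP/\cM$ while $\rho$ approaches a traveling wave $\bar\rho=\rho_\infty(x-t\bar u)$. The system is Galilean invariant, so in all proofs we assume that
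\[
\bar u=0 .
\]

We write $|\cdot|_p$ for the $L^p$-norm and $|\cdot|_X$ for other norms. As in \cite{ST2017}, the letter $E$ stands for a function $Ce^{-\delta t}$, $\delta>0$, which may change from one occurrence to the next. Constants depend on the kernel, the initial data and fixed exponents, but never on the time of existence.

\subsection{Alignment of velocities}
All of the decay in this paper comes from the following well-known fact, cf.\ \cite{TT2014,ST2017}.

\begin{lemma}[Fast alignment]\label{l:align}
Let $(u,\rho)$ solve \eqref{e:main} and have, locally in time, the regularity stated in Theorem~\ref{t:bounded} or Theorem~\ref{t:singular}. Then
\[
|u(t)-\bar u|_\infty\le e^{-\iota\cM t}|u_0-\bar u|_\infty .
\]
\end{lemma}

\begin{proof}
Since $\int\rho u\dd x=0$, the function $v=e^{\iota\cM t}u$ satisfies
\[
v_t+uv_x=\int_\Omega\big(\phi(x-y)-\iota\big)\big(v(y)-v(x)\big)\rho(y)\dd y .
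\]
The right side is nonpositive at a maximum of $v$ and nonnegative at a minimum. This proves the claim on $\T$. On $\R$ the kernel is bounded, and we add $Kv$ to both sides, with $K=\cM|\phi|_\infty$. The right side becomes $K$ times an average of values of $v$. Integration along trajectories gives $e^{Kt}|v(t)|_\infty\le|v(0)|_\infty+K\int_0^te^{Ks}|v(s)|_\infty\dd s$, and Gr\"onwall's lemma applies.
\end{proof}

\subsection{Statement of main results}
The two theorems below are due to Shvydkoy and Tadmor \cite{ST2017}. Our contribution is a simpler proof, chiefly of the second.

\begin{theorem}[Bounded positive kernels]\label{t:bounded}
Let $\Omega=\T$ or $\R$, and let $\phi\in W^{2,\infty}(\Omega)$ with $\inf\phi>0$. Suppose that $(u_0,\rho_0)\in W^{2,\infty}\times(W^{1,\infty}\cap L^1)$ is subcritical, that is,
\[
\inf e_0>0,\qquad e_0:=u_0'+\phi*\rho_0 .
\]
Then \eqref{e:main} has a unique global solution $(u,\rho)\in L^\infty([0,\infty);W^{2,\infty}\times(W^{1,\infty}\cap L^1))$. There is a profile $\rho_\infty\in W^{1,\infty}$ such that, for every $\beta<1$ and some $C,\delta>0$,
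\[
|u(t)-\bar u|_{W^{2,\infty}}+|\rho(t)-\bar\rho(t)|_{C^\beta}\le Ce^{-\delta t},\qquad t\ge0 .
\]
\end{theorem}

\begin{remark}
On $\R$, positivity of $\phi$ and $e_0$ has to be understood uniformly, as it is in \cite[Section~2]{ST2017}, where the constants depend on $\min\phi$ and $\min e_0$. Indeed, if $\phi$ vanishes at infinity and $u_0=\tanh x$, then $u(\pm\infty,t)=\pm1$ for all $t$. If $\phi\equiv1$ and $\inf e_0=0$, then \eqref{e:J} and \eqref{e:back} below give $|u_x(t)|_\infty\ge\cM$ for all $t$.
\end{remark}

\begin{theorem}[Singular kernels]\label{t:singular}
Let $\Omega=\T$ and $\phi=\phi_\alpha$, $1\le\alpha<2$. Suppose that $(u_0,\rho_0)\in H^3\times H^{2+\alpha}$ and $\rho_0>0$. Then \eqref{e:main} has a unique global solution $(u,\rho)\in L^\infty([0,\infty);H^3\times H^{2+\alpha})$. There is a profile $\rho_\infty\in H^{2+\alpha}$ such that, for every $s<2+\alpha$ and some $C,\delta>0$,
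\begin{equation}\label{e:flock}
|u(t)-\bar u|_{H^3}+|\rho(t)-\bar\rho(t)|_{H^s}\le Ce^{-\delta t},\qquad t\ge0 .
\end{equation}
In particular, $|u_x|_\infty+|u_{xx}|_\infty+|u_{xxx}|_2$ decays exponentially.
\end{theorem}

In \cite{ST2017} the theorem is stated with $\rho_\infty\in H^3$ and $s<3$. The slightly stronger form above is recorded in \cite{ST2018}.

\begin{remark}[Earlier proofs]
The proof in \cite{ST2017} is written out for $\alpha=1$. It starts from the global existence theorem of \cite{ST2016} and the H\"older estimate of Schwab and Silvestre \cite{SS2016}. It then bounds $\rho_x$, $u_x$ and $u_{xx}$ in turn, each by the nonlinear maximum principle of \cite{CV2012}, and ends with a coupled energy estimate at top order. The same scheme is used for $\alpha<1$ in \cite{ST2018}, and is adapted to unidirectional flows with $\alpha>1$ in \cite{LS2021}. A second method, originating in \cite{KNV2007}, propagates specially constructed moduli of continuity. It gives global regularity for $\alpha<1$ in \cite{DKRT2018}. For unidirectional flows it gives global regularity and decay of the velocity in $W^{1,\infty}$, in \cite{LMTX2024} for $\alpha\ge1$ and in \cite{TX2026} for $\alpha<1$.

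In the proof below, Lemma~\ref{l:holder} replaces both the theorem of \cite{SS2016} and the construction of moduli. The three pointwise estimates of derivatives are not needed, because a H\"older exponent above $\alpha/2$ already closes the $H^3$ estimate. Global existence comes out of the same inequality as the decay.
\end{remark}

\begin{remark}[Sources of the ideas]
The conserved quantity $e$, the linear equation \eqref{e:linear} and the proof of the pointwise bounds on $\rho$ are taken from \cite{CCTT2016,ST2016,ST2017}. We reproduce them in full. Lemma~\ref{l:holder} is a two-point argument in the tradition of \cite{IL1990,KNV2007,BCI2011}, and H\"older estimates of this kind are known for much more general equations \cite{S2012,SS2016}. Its proof combines the small H\"older exponent of \cite{CTV2015}, the splitting of the variable coefficient in \cite{DKRT2018}, and a simple variant of the lower bounds in \cite{CV2012}. The first-order equation \eqref{e:X} for the flow map and the resulting bi-Lipschitz bounds appear in \cite{L2019,LLST2020}.
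\end{remark}

\section{Flocking with bounded positive kernels}

Let $X(\xi,t)$ be the flow map of a solution in the class of Theorem~\ref{t:bounded}. Put $J=X_\xi$, and let dots denote time derivatives. Then
\begin{equation}\label{e:lag}
u\circ X=\dot X,\qquad \rho\circ X=\rho_0/J ,
\end{equation}
and the velocity equation reads
\[
\ddot X(\xi)=\int_\Omega\phi\big(X(\xi)-X(\zeta)\big)\big(\dot X(\zeta)-\dot X(\xi)\big)\rho_0(\zeta)\dd\zeta .
\]
If $\Phi$ is a primitive of $\phi$ on $\R$, this integrates to
\begin{equation}\label{e:X}
\dot X(\xi)=u_0(\xi)-\int_\Omega\big[\Phi\big(X(\xi)-X(\zeta)\big)-\Phi(\xi-\zeta)\big]\rho_0(\zeta)\dd\zeta,\qquad X(\xi,0)=\xi .
\end{equation}
Conversely, a solution of \eqref{e:X} with $\inf J>0$ defines a solution of \eqref{e:main} through \eqref{e:lag}.

\begin{proof}[Proof of Theorem~\ref{t:bounded}]
As a function of $X-\mathrm{id}$, the right side of \eqref{e:X} is globally Lipschitz on $L^\infty$ and Lipschitz on bounded subsets of $W^{2,\infty}$. This gives uniqueness, and existence for as long as $J$ and $J_\xi$ stay bounded. Differentiation in $\xi$ yields
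\begin{equation}\label{e:J}
\dot J+h_0J=e_0,\qquad \dot J_\xi+h_0J_\xi=e_0'-h_1J^2,
\end{equation}
where $h_i(\xi,t)=\int_\Omega\phi^{(i)}(X(\xi)-X(\zeta))\rho_0(\zeta)\dd\zeta$. Both $h_i$ are bounded, and $h_0\ge\iota\cM$. Since $e_0$ lies between two positive constants, the first equation gives $0<c\le J\le C$. The second then gives $|J_\xi|\le C$. So the solution is global, and by \eqref{e:lag} the density is bounded in $W^{1,\infty}\cap L^1$.

By Lemma~\ref{l:align} we have $|\dot X|\le E$. Since $\phi$ and $\phi'$ are Lipschitz, $|\dot h_0|+|\dot h_1|\le E$ for almost every $t$. We differentiate \eqref{e:J} in time:
\[
\ddot J+h_0\dot J=-\dot h_0J,\qquad
\ddot J_\xi+h_0\dot J_\xi=-\dot h_0J_\xi-\dot h_1J^2-2h_1J\dot J .
\]
The first equation gives $|\dot J|\le E$, and the second then gives $|\dot J_\xi|\le E$. From
\begin{equation}\label{e:back}
u_x\circ X=\dot J/J,\qquad u_{xx}\circ X=(J\dot J_\xi-\dot JJ_\xi)/J^3
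\end{equation}
we obtain $|u|_{W^{2,\infty}}\le E$.

Finally, $|\rho_t|_\infty=|(\rho u)_x|_\infty\le E$, so $\rho(t)$ converges in $L^\infty$ to some $\rho_\infty$ at an exponential rate. The uniform Lipschitz bound passes to $\rho_\infty$, and interpolation gives exponential convergence in $C^\beta$.
\end{proof}

\section{Flocking with singular kernels}

We use the standard local theory in the following form, which is \cite[Theorem~1.1]{LS2021} with $n=1$ and $m=2$.

\smallskip
\noindent\textbf{Local existence.} \emph{For data as in Theorem~\ref{t:singular} there is a solution with $\rho>0$ on a maximal interval $[0,T)$, $0<T\le\infty$, in the class
\[
u\in C_w([0,T);H^3)\cap L^2_{\mathrm{loc}}([0,T);H^{3+\alpha/2}),\qquad \rho\in C_w([0,T);H^{2+\alpha}).
\]
If $\sup_{t<T}(|u_x|_\infty+|\rho_x|_\infty)<\infty$, then $T=\infty$.}

\smallskip
We work with this solution on $[0,T)$. The embedding $H^3\subset C^2$ is compact, so $u$ and $\rho$ belong to $C([0,T);C^2)$. By the equations they are also $C^1$ in $(x,t)$.

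\subsection{Uniform bounds on the density}
Let $\partial_x^{-1}$ denote the primitive with mean zero, and set
\[
m=\rho u,\qquad \psi=u-\partial_x^{-1}\La\rho,\qquad e=\psi_x=u_x-\La\rho .
\]
The system reads $\rho_t=-m_x$, $u_t=-ue-\La m$. It follows that
\begin{equation}\label{e:e}
\psi_t+u\psi_x=0,\qquad e_t+(ue)_x=0 .
\end{equation}
It also follows that the density and the momentum solve the same linear equation,
\begin{equation}\label{e:linear}
f_t+uf_x+\rho\La f=-ef,\qquad f=\rho\ \text{ or }\ f=m .
\end{equation}

Let $\mu$ be a mass coordinate on $\R\times[0,T)$, so that $\mu_x=\rho$ and $\mu_t=-m$. Both $\mu$ and $e/\rho$ are constant along trajectories. Hence
\begin{equation}\label{e:Q}
e=\rho\,Q(\mu),
\end{equation}
where $Q=(e/\rho)(\cdot,0)\circ\mu(\cdot,0)^{-1}$ is a fixed $\cM$-periodic function of class $H^2$. In particular, $Q$ and $Q'$ are bounded.

\begin{lemma}\label{l:density}
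There are constants $\rho_\pm$ and $C$ such that, on $[0,T)$,
\[
0<\rho_-\le\rho\le\rho_+,\qquad |e|_\infty\le C,\qquad |\rho|_{H^{2+\alpha}}\le C(1+|u|_{H^3}).
\]
\end{lemma}

\begin{proof}
At a spatial extremum of $\rho$ we have $\rho_t=-\rho\,(\rho Q(\mu)+\La\rho)$. Fix $d\in(0,\pi)$ with $2d^{-\alpha}\ge|Q|_\infty+1$. At a maximum, the range $|z|<d$ alone gives $\La\rho\ge d^{-1-\alpha}(2d\rho-\cM)$. At a minimum, $-\La\rho\ge\iota(\cM-2\pi\rho)$. Thus
\begin{align*}
\rho_t&\le\rho\,\big(d^{-1-\alpha}\cM-\rho\big)&&\text{at a maximum},\\
\rho_t&\ge\rho\,\big(\iota\cM-(|Q|_\infty+2\pi\iota)\rho\big)&&\text{at a minimum}.
\end{align*}
So $\max\rho$ decreases when it is large and $\min\rho$ increases when it is small. This bounds $\rho$ on both sides, and then \eqref{e:Q} bounds $e$.

Next, \eqref{e:Q} gives
\[
e_{xx}=\rho_{xx}Q(\mu)+3\rho\rho_xQ'(\mu)+\rho^3Q''(\mu),\qquad \int_\T\rho\,|Q''(\mu)|^2\dd x=\int_0^{\cM}|Q''|^2\dd\mu .
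\]
Hence $|e|_{H^2}\lesssim1+|\rho|_{H^2}$. Since $\La\rho=u_x-e$, we get $|\rho|_{H^{2+\alpha}}\lesssim1+|u|_{H^3}+|\rho|_{H^2}$. The last term is absorbed by means of $|\rho|_{H^2}\le\varepsilon|\rho|_{H^{2+\alpha}}+C_\varepsilon|\rho|_2$.
\end{proof}

\subsection{H\"older bounds of every order below one}
For $0<\beta<1$ let
\[
[f]_\beta=\sup_{x\ne y\in\R}\frac{|f(x)-f(y)|}{|x-y|^\beta},\qquad
\kappa_\beta=\int_0^\infty\Big||1+z|^\beta+|1-z|^\beta-2\Big|\frac{\dd z}{z^{1+\alpha}} .
\]
The integral is finite because $\beta<\alpha<2$. By dominated convergence, $\kappa_\beta\to0$ as $\beta\to0$.

\begin{lemma}[Two-point maximum principle]\label{l:holder}
Let $f\in C([0,T);C^2(\T))\cap C^1(\T\times[0,T))$ solve
\[
f_t+bf_x+a\La f=F,\qquad a\ge a_0>0,
\]
with $f$ and $F$ bounded. Let $0<\beta<1$, $0<\ell\le1$ and $\nu=a_0(1-2^{\beta-1})$. Suppose that, at all times,
\begin{equation}\label{e:small}
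\kappa_\beta|a(x)-a(y)|+\beta|b(x)-b(y)|\le\nu\qquad\text{whenever }|x-y|\le\ell .
\end{equation}
Then, for all $t<T$,
\[
[f(t)]_\beta\le\max\big\{[f(0)]_\beta,\ 2\ell^{-\beta}\sup|f|,\ 2\nu^{-1}\sup|F|\big\}.
\]
\end{lemma}

\begin{proof}
Let $A$ exceed this maximum. Suppose that the continuous function $[f(t)]_\beta$ reaches $A$, and consider the first time $t>0$ at which it does. Since $f(t)$ is Lipschitz and periodic, there are $x\ne y$ with
\[
f(x)-f(y)=Ah^\beta,\qquad h=|x-y| .
\]
We have $h\le\ell\le1$, because $Ah^\beta\le2\sup|f|$. The expression $f(x)-f(y)-A|x-y|^\beta$ is nonpositive for all pairs of points up to time $t$, and it vanishes at our pair. Therefore
\begin{equation}\label{e:touch}
f_t(x)-f_t(y)\ge0,\qquad f_x(x)=f_x(y)=\pm\beta Ah^{\beta-1}.
\end{equation}

We need two bounds on the dissipation. The function $w(z)=Ah^\beta-f(x+z)+f(y+z)$ is nonnegative, and
\[
\int_{-h}^hw(z)\dd z=2Ah^{1+\beta}-\int_y^x\big(f(s+h)-f(s-h)\big)\dd s\ge(2-2^\beta)Ah^{1+\beta}.
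\]
Keeping only the range $|z|\le h$, we obtain the first bound,
\begin{equation}\label{e:gain}
\La f(x)-\La f(y)=\int_\R\frac{w(z)}{|z|^{1+\alpha}}\dd z\ge(2-2^\beta)Ah^{\beta-\alpha}.
\end{equation}
Next, comparing $f(x+z)$ with $f(y)$, and $f(y-z)$ with $f(x)$, we see that
\[
f(x+z)-f(x)\quad\text{and}\quad f(y)-f(y-z)\quad\text{are at most}\quad A\big(|x-y+z|^\beta-h^\beta\big).
\]
Adding the inequalities for $z$ and $-z$ and integrating gives the second bound,
\begin{equation}\label{e:loss}
-\La f(x)\le\kappa_\beta Ah^{\beta-\alpha},\qquad \La f(y)\le\kappa_\beta Ah^{\beta-\alpha}.
\end{equation}

Let $a_*=\min\{a(x),a(y)\}$. By \eqref{e:gain} and \eqref{e:loss},
\begin{align*}
&a(x)\La f(x)-a(y)\La f(y)\\
&\qquad=a_*\big(\La f(x)-\La f(y)\big)+(a(x)-a_*)\La f(x)-(a(y)-a_*)\La f(y)\\
&\qquad\ge\big(2\nu-\kappa_\beta|a(x)-a(y)|\big)Ah^{\beta-\alpha}.
\end{align*}
Now subtract the equations at $x$ and $y$. Since $1\le h^{\beta-1}\le h^{\beta-\alpha}$, we get from \eqref{e:touch} and \eqref{e:small} that
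\[
0\le2\sup|F|-\big(2\nu-\kappa_\beta|a(x)-a(y)|-\beta|b(x)-b(y)|\big)Ah^{\beta-\alpha}\le2\sup|F|-\nu A .
\]
This contradicts the choice of $A$.
\end{proof}

Condition \eqref{e:small} can be met in two ways: by taking $\beta$ small if the coefficients are bounded, or by taking $\ell$ small if they are uniformly continuous. We use one after the other.

\begin{corollary}\label{c:holder}
For every $\beta\in(0,1)$ we have, on $[0,T)$,
\[
|\rho|_{C^\beta}+|u|_{C^\beta}\le C,\qquad |\rho|_{H^\beta}\le C,\qquad |u|_{H^\beta}\le E .
\]
\end{corollary}

\begin{proof}
We apply Lemma~\ref{l:holder} to \eqref{e:linear}, with $a=\rho$, $a_0=\rho_-$, $b=u$ and $F=-ef$. By Lemmas~\ref{l:align} and \ref{l:density}, all of $a,b,f,F$ are bounded. As $\beta\to0$, the left side of \eqref{e:small} tends to zero uniformly, while $\nu\to\rho_-/2$. So \eqref{e:small} holds with $\ell=1$ and some $\beta_0>0$. Thus $\rho$, $m$ and $u=m/\rho$ are bounded in $C^{\beta_0}$, uniformly in time.

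Consequently \eqref{e:small} holds for any given $\beta<1$ once $\ell$ is small enough. A second application of the lemma bounds $\rho$, $m$ and $u$ in $C^\beta$. Since $C^{\beta'}\subset H^\beta$ for $\beta'>\beta$, they are also bounded in every $H^\beta$, $\beta<1$. Interpolation with $|u|_2\le E$ gives the last claim.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{t:singular}}
We measure derivatives of $u$ in $L^2$ with the weight $\rho$. With this weight the transport term drops out and the dissipation is symmetric.

\begin{lemma}[Energy inequality]\label{l:energy}
Suppose that $g\in L^2_{\mathrm{loc}}([0,T);H^{\alpha/2})$ and $R\in L^2_{\mathrm{loc}}([0,T);H^{-\alpha/2})$ satisfy $g_t+ug_x=\aT(\rho,g)+R$. Then $\int\rho g^2\dd x$ is locally absolutely continuous in time, and
\[
\ddt\int_\T\rho g^2\dd x+c\,|g|_{\dot H^{\alpha/2}}^2\le C\,|R|_{H^{-\alpha/2}}|g|_{H^{\alpha/2}} .
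\]
\end{lemma}

\begin{proof}
The seminorm $|g|^2_{\dot H^{\alpha/2}}$ is a constant multiple of $\iint_{\T^2}\phi_\alpha(x-y)|g(x)-g(y)|^2\dd x\dd y$. This formula shows that multiplication by a $C^\beta$ function, $\beta>\alpha/2$, is bounded on $H^{\alpha/2}$. Hence $\aT(\rho,g)=g\La\rho-\La(\rho g)$ lies in $L^2_{\mathrm{loc}}H^{-\alpha/2}$. So does $ug_x=(ug)_x-u_xg$, because $\alpha\ge1$, and therefore so does $g_t$. We may thus test the equation with $\rho g$. Using the mass equation and symmetrizing in $x$ and $y$, we find
\[
\ddt\int_\T\rho g^2\dd x+\iint_{\T^2}\phi_\alpha(x-y)|g(x)-g(y)|^2\rho(x)\rho(y)\dd x\dd y=2\langle R,\rho g\rangle .
\]
It remains to note that $\rho\ge\rho_-$, and that $|\rho g|_{H^{\alpha/2}}\le C|g|_{H^{\alpha/2}}$ by Corollary~\ref{c:holder}.
\end{proof}

One bilinear bound covers all the error terms.

\begin{lemma}[Commutator bound]\label{l:comm}
For every $r>\alpha$,
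\[
|\aT(f,h)|_{H^{-\alpha/2}}+|fh_x|_{H^{-\alpha/2}}\le C_r\,|f|_2\,|h|_{H^r}.
\]
\end{lemma}

\begin{proof}
The $k$-th Fourier coefficient of either expression is $B_k=\sum_j\sigma(k,j)\hat f(k-j)\hat h(j)$, with $\sigma=c_\alpha(|k-j|^\alpha-|k|^\alpha)$ or $\sigma=ij$. In both cases $|\sigma|\lesssim|j|(|j|+|k|)^{\alpha-1}$. Write $\jb{k}=1+|k|$. Then
\[
|\sigma|\lesssim\jb{j}^{\alpha/2}\jb{k}^{\alpha/2}\quad\text{if }|j|\le|k|,\qquad
|\sigma|\lesssim\jb{j}^{\alpha}\le\jb{j}^{r}\jb{k}^{\alpha-r}\quad\text{if }|j|>|k| .
\]
Put $\mathsf f_j=|\hat f(j)|$, $\mathsf h_j=\jb{j}^r|\hat h(j)|$ and $\mathsf w_j=\jb{j}^{\alpha/2-r}$. The two bounds give
\[
\jb{k}^{-\alpha/2}|B_k|\lesssim\big(\mathsf f*(\mathsf w\mathsf h)\big)_k+\mathsf w_k\,(\mathsf f*\mathsf h)_k .
\]
By Young's convolution inequality, each term on the right has $\ell^2$-norm at most $|\mathsf w|_{\ell^2}|\mathsf f|_{\ell^2}|\mathsf h|_{\ell^2}$. Finally, $\mathsf w\in\ell^2$ because $r-\alpha/2>\alpha/2\ge1/2$.
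\end{proof}

\begin{lemma}[Decay at top order]\label{l:top}
On $[0,T)$ we have $|u|_{H^3}\le E$.
\end{lemma}

\begin{proof}
By the Leibniz rule, $g=u_{xxx}$ solves $g_t+ug_x=\aT(\rho,g)+R$, where
\[
R=\sum_{k=1}^3\binom3k\Big[\aT\big(\partial_x^k\rho,\partial_x^{3-k}u\big)-\partial_x^ku\,\big(\partial_x^{3-k}u\big)_x\Big].
\]
Since $\alpha<2$, we can fix $r$ and $\beta$ with $r>\alpha$ and $r-\alpha/2<\beta<1$. By Lemma~\ref{l:comm},
\begin{equation}\label{e:R}
|R|_{H^{-\alpha/2}}\lesssim\sum_{k=1}^3\big(|\rho|_{H^k}+|u|_{H^k}\big)\,|u|_{H^{3-k+r}} .
\end{equation}
All Sobolev indices on the right lie in $[\beta,3+\alpha/2)$. Set
\[
Z=|u|_{H^{3+\alpha/2}},\qquad \theta(s)=\frac{s-\beta}{3+\alpha/2-\beta}.
\]
For $s$ in that range, interpolation with $|u|_{H^\beta}\le E$ gives $|u|_{H^s}\le EZ^{\theta(s)}$. Lemma~\ref{l:density} then gives $|\rho|_{H^3}\lesssim(1+Z)^{\theta(3)}$. Interpolating this with $|\rho|_{H^\beta}\le C$, we get $|\rho|_{H^k}\lesssim(1+Z)^{\theta(k)}$ for $k=1,2,3$. So every term in \eqref{e:R} is at most $E(1+Z)^\gamma$, where
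\[
\gamma=\theta(k)+\theta(3-k+r)=\frac{3+r-2\beta}{3+\alpha/2-\beta}<1 .
\]

We now apply Lemma~\ref{l:energy}, noting that $Z^2\lesssim|g|_{\dot H^{\alpha/2}}^2+|u|_2^2$ and $|u|_2\le E$. By Young's inequality,
\[
\ddt\int_\T\rho g^2\dd x+cZ^2\le E+EZ^{1+\gamma}\le E+\frac c2Z^2 .
\]
Since $\int\rho g^2\dd x\lesssim Z^2$, Gr\"onwall's lemma gives $\int\rho g^2\dd x\le E$. Together with $\rho\ge\rho_-$ and $|u|_2\le E$, this is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:singular}]
By Lemmas~\ref{l:top} and \ref{l:density}, we have $|u|_{H^3}\le E$ and $|\rho|_{H^{2+\alpha}}\le C$ on $[0,T)$. Hence $T=\infty$. Moreover,
\[
|\rho_t|_{H^2}\lesssim|\rho|_{H^3}|u|_{H^3}\le E ,
\]
so $\rho(t)$ converges in $H^2$ to some $\rho_\infty$ at an exponential rate. The uniform bound in $H^{2+\alpha}$ passes to $\rho_\infty$, and interpolation gives \eqref{e:flock}.

It remains to prove uniqueness in the stated class. Let $(\tilde u,\tilde\rho)\in L^\infty([0,\infty);H^3\times H^{2+\alpha})$ be a solution with the same data. Put $v=u-\tilde u$, $\eta=\rho-\tilde\rho$ and $\chi=\psi-\tilde\psi$. By \eqref{e:main} and \eqref{e:e},
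\[
v_t+uv_x=\aT(\rho,v)+\aT(\eta,\tilde u)-v\tilde u_x,\qquad \chi_t+u\chi_x=-v\tilde e .
\]
The function $\eta$ has mean zero and $\partial_x^{-1}\La\eta=v-\chi$. Since $\alpha\ge1$, this gives $|\eta|_2\lesssim|v|_2+|\chi|_2$. By Lemma~\ref{l:comm}, the same bound holds for the $H^{-\alpha/2}$-norm of $\aT(\eta,\tilde u)-v\tilde u_x$. We apply Lemma~\ref{l:energy} and Young's inequality to the first equation, and test the second with $\chi$. The result is
\[
\ddt\int_\T(\rho v^2+\chi^2)\dd x\le C\int_\T(\rho v^2+\chi^2)\dd x ,
\]
with $C$ depending on both solutions. Hence $v=\chi=0$, and so $\eta=0$.
\end{proof}

\end{document}
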